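# Final coalgebras as Euclidean fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noquez and Moss showed that the final coalgebra of a functor which glues eight squares is bilipschitz equivalent to the Sierpinski carpet. We prove that every finite gluing rule has a Euclidean counterpart. The final coalgebra of any finite equational system, in Leinster's sense, is the attractor of a graph-directed system of affine contractions in finite dimensions, with one contraction for each copy named in the equations. If boundedly many pieces of each level meet at a point, then at every scaling ratio above the critical one the glued space is bilipschitz equivalent to a graph-directed self-similar set with the open set condition. The range of ratios is sharp. The second theorem applies more generally to spaces defined by finite automata. For example, the boundary of every infinite hyperbolic group, with any snowflake of a visual metric, is bilipschitz equivalent to such a self-similar set.

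## 1. Introduction

There are two standard ways to specify a fractal by a finite amount of data. Following Hutchinson [13], one lists some contractions of a Euclidean space and takes their attractor. Following Freyd [11] and Leinster [17], one says how copies of unknown spaces are to be glued together, and takes the final coalgebra of the resulting functor. The second method involves no ambient space, and it appears to be much more general.

Comparisons between the two have started from a given attractor. Hasuo, Jacobs and Niqui [12] and Bhattacharya et al. [6] treated the Sierpinski gasket. Noquez and Moss [20] treated the carpet, where the gluing takes place along segments. Ratnayake and Manokaran [22] handle general gluing at finitely many points; their comparison theorem assumes an iterated function system whose orbit is already bilipschitz equivalent to the initial algebra. At the end of [20], Noquez and Moss propose extending their work to Leinster's framework, and they ask how much of classical fractal theory follows from the universal property.

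We start from the gluing rule alone and construct the attractor. There are two main results.

The first is Theorem 4.5. *The final coalgebra of every finite equational system embeds in finite-dimensional normed spaces in such a way that the inclusions of all the copies become affine contractions.* No hypothesis is needed beyond the existence of the final coalgebra, and the equations are not altered. Thus the finite part of Leinster's theory is contained in the classical theory of affine iterated function systems.

The second is Theorem 7.1, which concerns metrics and similarities. Scaling the pieces by $r$ at each level gives a gluing pseudometric $d_r$, which collapses when $r$ is below a critical ratio $r_c$. *Suppose that pieces meet in finitely many ways, and that boundedly many pieces of each level contain any point. Then $r_c<1$, and for every $r\in(r_c,1)$ the metric $d_r$ is bilipschitz equivalent to a Euclidean graph-directed self-similar set with the open set condition.* At $r=r_c$ the conclusion may hold, as it does for the carpet, or fail. The theorem also covers boundaries of hyperbolic groups and Julia sets of post-critically finite rational maps. Finite combinatorial descriptions of these spaces are known [9, 19, 21], but we know of no earlier general realization of them by Euclidean similarities.

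The closest general embedding results are the following. Assouad [1] embeds every snowflake of a doubling metric space in a Euclidean space, with no self-similarity of the image. Banakh, Nowak and Strobin [2] combine this with Kirszbraun's theorem to realize a power of any iterated function system with doubling attractor by *nonlinear* Euclidean contractions. Bandt [3] defines spaces by automata and studies, in examples, their realization by similarities of the plane. Bandt and Barnsley [4] obtain graph-directed systems with the open set condition from systems of finite type that are already Euclidean. Our task is to make the maps exactly affine, or exactly similarities, when no geometry is given.

Our results have two limitations. The affine maps in the first theorem may be singular, and the second theorem enlarges the directing graph. Example 7.6 shows that, for spaces defined by automata, one cannot both keep the graph and use invertible affine maps.

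### 1.1. Outline

Section 2 reviews graph-directed fractals and gives two ways of recognizing them. Section 3 reviews equational systems. Section 4 proves the affine theorem. The idea there is to find a finite-dimensional space of functions which separates points and is stable under restriction to the copies.

Section 5 introduces codings of finite type and their gluing metrics. Section 6 embeds them in a grid. It uses Assouad's scheme of colours and scales, but with integer heights computed by a local rule, so that only finitely many local shapes occur. Section 7 proves the bilipschitz theorem and gives applications and counterexamples.

We write $A\asymp B$ when $A/B$ lies between two positive constants.

## 2. Graph-directed fractals

### 2.1. Review of the classical theory

A *fractal system* consists of a finite directed graph, a nonempty compact metric space $X_a$ for each vertex $a$, and a continuous map $f_e\colon X_b\to X_a$ for each edge $e\colon b\to a$. For a composable word $w=e_1\cdots e_k$, put $f_w=f_{e_1}\circ\dots\circ f_{e_k}$. The image of $f_w$ is a *tile of level $k$*. We require that
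$$X_a=\bigcup_{e\colon b\to a}f_e(X_b), \tag{2.1}$$
and that the largest diameter of a tile of level $k$ tends to $0$ as $k\to\infty$.

Suppose that each $X_a$ lies in a complete metric space $E_a$, and that each $f_e$ extends to a contraction $E_b\to E_a$. Then $(X_a)$ is the only solution of (2.1) in nonempty compact sets, and it is called the *attractor* [13, 18]. If the $E_a$ are Euclidean spaces and the extensions are similarities, each $X_a$ is a *graph-directed self-similar set*. The *open set condition* asks for nonempty bounded open sets $U_a\subseteq E_a$ such that, for each $a$, the sets $f_e(U_b)$ with $e\colon b\to a$ are disjoint subsets of $U_a$.

### 2.2. A criterion for affine realization

**Lemma 2.1.** *In a fractal system, let $\mathcal F_a$ be finite-dimensional spaces of continuous real functions on the $X_a$. Suppose that they contain the constants and separate points, and that $\varphi\circ f_e\in\mathcal F_b$ for all $\varphi\in\mathcal F_a$ and $e\colon b\to a$. Put*
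$$E_a=\{\lambda\in\mathcal F_a^*:\lambda(1)=1\},\qquad (A_e\lambda)(\varphi)=\lambda(\varphi\circ f_e).$$
*Then evaluation embeds $X_a$ in the affine space $E_a$, the affine map $A_e$ extends $f_e$, and all the $A_e$ are contractions for suitable norms.*

*Proof.* Only the last assertion needs an argument. On the direction space $\{\lambda:\lambda(1)=0\}$ of $E_a$, let
$$|\lambda|=\sup\{|\lambda(\varphi)|:\operatorname{osc}\varphi\le1\},$$
where $\operatorname{osc}\varphi=\max\varphi-\min\varphi$. Since $\mathcal F_a$ has finite dimension, its functions of oscillation at most $1$ are equicontinuous. Tiles shrink, so there is $n\ge1$ with $\operatorname{osc}(\varphi\circ f_w)\le\frac12\operatorname{osc}\varphi$ for all $\varphi$ and all words of length $n$. For these words, the linear parts satisfy $|A_w\lambda|\le\frac12|\lambda|$. Define
$$\|\lambda\|=\max_{0\le|w|<n}2^{|w|/n}|A_w\lambda|,$$
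the maximum being over words that can be applied to $\lambda$. Then $\|A_e\lambda\|\le2^{-1/n}\|\lambda\|$. ∎

### 2.3. Automatic sets and Koch curves

Let $q\ge2$ be an integer. A nonempty compact set $Y\subseteq[0,1]^N$ is *$q$-automatic* if there are only finitely many distinct sets
$$Y_{i,z}=(q^iY-z)\cap[0,1]^N\qquad(i\ge0,\ z\in\mathbb Z^N).$$
See [8] for the connection with automata. We have
$$Y_{i,z}=\bigcup_{\delta\in\{0,\dots,q-1\}^N}\frac{Y_{i+1,qz+\delta}+\delta}{q}. \tag{2.2}$$
So $Y=Y_{0,0}$ is a graph-directed self-similar set, and the open unit cube witnesses the open set condition. The Sierpinski carpet is $3$-automatic.

To reach ratios other than $1/q$, we use a variant of the Koch curve.

**Lemma 2.2.** *Let $q\ge100$ and $1/q\le\rho<1/(q-1)$, and define $\beta$ by $q^{-\beta}=\rho$. There are similarities $T_0,\dots,T_{q-1}$ of $\mathbb C$ with ratio $\rho$, satisfying the open set condition, and a map $\kappa\colon[0,1]\to\mathbb C$ such that*
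$$\kappa\Big(\frac{t+\delta}q\Big)=T_\delta\,\kappa(t),\qquad|\kappa(t)-\kappa(t')|\asymp|t-t'|^\beta .$$
*The polygons with vertices $\kappa(hq^{-i})$, $0\le h\le q^i$, have only finitely many different angles as $i$ varies.*

*Proof.* Join $0$ to $1$ by $q$ segments of length $\rho$. All lie on the real axis except for two consecutive ones, as near the middle as possible, which form a tent. The base of the tent has length $1-(q-2)\rho\in(\rho,2\rho]$, so its sides are inclined at less than $60^\circ$. Let $T_\delta$ be the orientation-preserving similarity taking $[0,1]$ to segment number $\delta$.

Let $D$ be the closed rhombus with diagonal $[0,1]$ and angles of $30^\circ$ at $0$ and $1$. Then $T_\delta D\subseteq D$. For the horizontal segments this follows from convexity. The other two rhombi lie within $3\rho$ of $\frac12$, and $D$ contains the disc of radius $\frac12\sin15^\circ>3\rho$ about $\frac12$. Each $T_\delta D$ has the same projection to the real axis as its segment, and this projection has length at least $\rho/2$. In particular the open set condition holds.

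Banach's fixed point theorem gives a continuous $\kappa\colon[0,1]\to D$ which fixes $0$ and $1$ and satisfies the functional equation. If $|t-t'|\le q^{-i}$ then $|\kappa(t)-\kappa(t')|\le2\rho^i$. This is the upper bound.

For the lower bound, note first that $\operatorname{Re}\kappa(t)\ge\rho$ for $t\ge1/q$, and that $\kappa(t/q)=\rho\kappa(t)$. Hence $|\kappa(t)|\ge\rho t^\beta$. Likewise $|1-\kappa(1-t)|\ge\rho t^\beta$. Now let $t<t'$. By rescaling we may assume that no interval $[\delta/q,(\delta+1)/q]$ contains both points. If $[t,t']$ contains such an interval, then $|\kappa(t)-\kappa(t')|\ge\rho/2$. Otherwise $t$ and $t'$ lie in adjacent intervals, with common endpoint $\tau$. Consecutive segments meet at more than $60^\circ$, so $\kappa(t)$ and $\kappa(t')$ subtend at least $30^\circ$ at $\kappa(\tau)$. Therefore
$$|\kappa(t)-\kappa(t')|\ge\tfrac12\max\big(|\kappa(t)-\kappa(\tau)|,|\kappa(t')-\kappa(\tau)|\big)\ge\tfrac\rho2\Big(\tfrac{t'-t}2\Big)^\beta .$$

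Finally, $T_0$ and $T_{q-1}$ involve no rotation, so the angle at a vertex does not change under further subdivision. ∎

## 3. Finite equational systems

We recall the definitions from [17]. Let $\mathbb A$ be a finite category. A functor $\mathbb A\to\mathsf{Set}$ is *nondegenerate* if each connected component of its category of elements is cofiltered. A *finite equational system* is a pair $(\mathbb A,M)$, where $M\colon\mathbb A^{\rm op}\times\mathbb A\to\mathsf{Set}$ has finite values and each $M(b,-)$ is nondegenerate. The elements of $M(b,a)$ are *sectors* from $b$ to $a$. They name the copies of space $b$ in the equation for space $a$. The gluing functor is
$$(M\otimes X)(a)=\Big(\sum_bM(b,a)\times X(b)\Big)\Big/\big((mg,x)\sim(m,gx)\big).$$
It acts on nondegenerate functors $\mathbb A\to\mathsf{Top}$ which send arrows to closed maps. Its final coalgebra $I$, when there is one, is called the *universal solution*.

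By Lambek's Lemma and Leinster's Precise Recognition Theorem, $I$ has the following properties. They are all that we use.

- **(I1)** $I$ is nondegenerate, and each $I(a)$ is compact and metrizable.
- **(I2)** There is a natural homeomorphism $M\otimes I\to I$. We write $mx$ for the image of $(m,x)$.
- **(I3)** The diameters of the tiles $m_1\cdots m_kI(b)$ tend to $0$ uniformly as $k\to\infty$.

We make two harmless changes. First we split idempotents. The new objects are the pairs $(a,e)$ with $e$ an idempotent on $a$, and
$$I(a,e)=eI(a),\qquad M((b,e'),(a,e))=\{m:m=eme'\}.$$
This standard operation preserves finiteness, nondegeneracy and tensor products, and each new tile lies in an old one. Second, we discard the objects with $I(a)=\emptyset$. No arrow or sector leads from a retained object to a discarded one. So (I1)–(I3) and the nondegeneracy of $M$ persist. The spaces $I(a)$ now form a fractal system whose edges are the sectors.

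The next fact is standard.

**Lemma 3.1.** *Every nondegenerate functor $X\colon\mathbb A\to\mathsf{Set}$ is a sum of representable functors.*

*Proof.* Fix a component of the category of elements. Any finitely many of its elements are images of a single element under arrows of $\mathbb A$, so the component is finite. Being cofiltered, it has a cone $(g_x\colon z\to x)_x$ over its identity functor. The arrow $g_z$ is idempotent, and splitting it gives an initial object of the component. ∎

For $I$, the lemma gives a set of *generators* such that each point is uniquely of the form $hz$, with $h$ an arrow and $z$ a generator. For the functors $M(b,-)$, it gives a set $\Gamma$ of sectors such that each sector is uniquely of the form
$$m=f\gamma,\qquad f\text{ an arrow},\ \gamma\in\Gamma. \tag{3.1}$$

## 4. The final coalgebra as an affine attractor

We construct spaces of functions to which Lemma 2.1 applies.

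### 4.1. Barycentric coordinates

Let $V_k(a)$ be the finite set of composable strings $v=(f,\gamma_1,\dots,\gamma_k)$, where $f$ is an arrow into $a$ and $\gamma_i\in\Gamma$. We call $f$ the *head* of $v$. In particular, $V_0(a)$ is the set of arrows into $a$. An arrow $h$ acts on strings by replacing the head $f$ with $hf$. A sector $m\in M(b,a)$ gives a map $V_k(b)\to V_{k+1}(a)$ by
$$m(g,\gamma_1,\dots,\gamma_k)=(f,\gamma,\gamma_1,\dots,\gamma_k),\qquad\text{where }mg=f\gamma. \tag{4.1}$$
By uniqueness in (3.1), we have $(hm)v=h(mv)$ and $(mg)v=m(gv)$.

Let $[v]\subseteq I(a)$ be the image of the map $f\gamma_1\cdots\gamma_k$. This is a nonempty compact subset of $[f]$, and $[mv]=m[v]$.

Let $\Delta_k(a)$ be the simplex of probability vectors on $V_k(a)$, with the $\ell^1$ metric. Arrows and sectors act on these simplices by pushing forward, which does not increase distances.

A *coordinate system* is a family of functions $p\colon I(a)\to\Delta_0(a)$ with $p(hx)=h\,p(x)$ for all arrows $h$. We do not require continuity. By (I2) and induction, the formulas
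$$p^0=p,\qquad p^{k+1}(mx)=m\,p^k(x)$$
give well-defined functions $p^k\colon I(a)\to\Delta_k(a)$ which commute with arrows.

**Lemma 4.1.** *There are a coordinate system $p$, an integer $n\ge1$ and a number $\theta\in(0,1)$ with the following properties.*

1. *For each word $w$ of $n$ sectors, there is a matrix $Q_w$ with $p(wx)=Q_w\,p(x)$ for all $x$.*
2. *If $x$ and $y$ lie in one tile of level $K$, then $\|p^k(x)-p^k(y)\|_1\le4\theta^{K-k}$ for all $k$.*

*In particular, each $p^k$ is continuous.*

*Proof.* There are finitely many compact sets $[f]$. By (I3) and the Lebesgue number lemma, we can choose $n$ so that any family of them which all meet one tile of level $n$ has a common point.

Define an affine map $\alpha\colon\Delta_n(a)\to\Delta_0(a)$ as follows. A string with head $f\colon c\to a$ goes to the image under $f$ of the uniform vector on $V_0(c)$. The maps $\alpha$ commute with arrows. Let $1/\varepsilon$ be twice the number of arrows in $\mathbb A$. Then $\alpha(v)$ gives mass at least $\varepsilon$ to every arrow that factors through the head of $v$.

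For a coordinate system $p$, put $Tp=\alpha\circ p^n$. This is again a coordinate system. If $w$ is a word of $n$ sectors with domain $b$, then
$$Tp(wx)=\sum_{g\in V_0(b)}p(x)(g)\,\alpha(wg)=Q_w\,p(x),$$
where $Q_w$ is the matrix with columns $\alpha(wg)$.

Let $f_g$ be the head of $wg$. Each $[f_g]$ meets the tile $wI(b)$, since both contain $[wg]$. So the sets $[f_g]$ have a common point, say $hz$ with $z$ a generator. For each $g$, this point is $f_gg'z'$ for some arrow $g'$ and generator $z'$. Uniqueness gives $h=f_gg'$. Thus every column of $Q_w$ has mass at least $\varepsilon$ at $h$. Subtracting this common mass, as in Doeblin's argument for Markov chains, shows that $Q_w$ contracts distances between probability vectors by the factor $1-\varepsilon$.

Hence $T$ is a contraction on the set of coordinate systems, with the supremum metric. This space is complete. It is nonempty, because we may send $hz$ to the unit mass at $h$. Let $p$ be the fixed point of $T$. Then (1) holds.

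Put $\theta=(1-\varepsilon)^{1/n}$. By (1), the image under $p$ of a tile of level $K$ has diameter at most $2(1-\varepsilon)^{\lfloor K/n\rfloor}\le4\theta^K$. Pushing forward gives (2) for $k\le K$, and for $k>K$ the estimate is trivial. Continuity follows, since the tiles of level $K$ that contain a given point cover a neighbourhood of it. ∎

### 4.2. Moments of addresses

Together the maps $p^k$ separate points, but their targets have unbounded dimension. We compress them by taking moments.

Identify $\Gamma$ with a set of digits in some base $B\ge2$, and put
$$t(f,\gamma_1,\dots,\gamma_k)=\sum_{i=1}^k\gamma_iB^{-i}\in[0,1].$$
Distinct strings with the same length and head have distinct values of $t$. Let $s=2\max_a|V_0(a)|$. For $f\in V_0(a)$, $0\le j<s$, $x\in I(a)$ and $|z|<1$, define
$$\mu_k^{f,j}(x)=\sum_{\substack{v\in V_k(a)\\ v\text{ has head }f}}t(v)^j\,p^k(x)(v),\qquad F_z^{f,j}(x)=\sum_{k\ge0}z^k\mu_k^{f,j}(x).$$
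Here $0^0=1$. The moments are continuous and take values in $[0,1]$, so $F_z^{f,j}$ is continuous.

Let $\mathcal P_b$ be the span of the coordinates of the maps $x\mapsto p(wx)$, where $w$ has domain $b$ and $0\le|w|<n$. It contains the constants. For real $z\in(-1,1)$, let $\mathcal F_b(z)$ be the span of $\mathcal P_b$ and the functions $F_z^{g,j}$ with $g\in V_0(b)$ and $0\le j<s$. These spaces have finite dimension.

**Lemma 4.2.** *Composition with a sector or an arrow from $b$ to $a$ maps $\mathcal F_a(z)$ into $\mathcal F_b(z)$.*

*Proof.* It maps $\mathcal P_a$ into $\mathcal P_b$, by Lemma 4.1(1) and the fact that $p$ commutes with arrows. For an arrow $h$, we have $F_z^{f,j}\circ h=\sum_{hg=f}F_z^{g,j}$.

For a sector $m$, formula (4.1) gives $t(mv)=(\gamma+t(v))/B$, where $\gamma$ depends only on $m$ and the head of $v$. Expanding the $j$th power, we get
$$F_z^{f,j}\circ m=\mu_0^{f,j}\circ m+zB^{-j}\sum_{(g,\gamma):\,mg=f\gamma}\ \sum_{i=0}^j\binom ji\gamma^{j-i}F_z^{g,i}.$$
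The function $\mu_0^{f,j}$ is either zero or a coordinate of $p$, so the first term lies in $\mathcal P_b$. ∎

**Lemma 4.3.** *If $x\ne y$ in $I(a)$, then for some $f$ and $j$ the power series*
$$G_{x,y}^{f,j}(z)=F_z^{f,j}(x)-F_z^{f,j}(y)$$
*is not identically zero.*

*Proof.* Write $x=wx'$ and $y=w'y'$, with $w$ and $w'$ of length $k$. For large $k$ the tiles of $w$ and $w'$ are disjoint. The vector $p^k(x)=w\,p(x')$ is supported on at most $s/2$ strings $v$, and each has $[v]$ inside the tile of $w$. The same holds for $y$ and $w'$. The sets $[v]$ are nonempty, so the two supports are disjoint.

Thus $p^k(x)-p^k(y)$ is nonzero and has at most $s$ nonzero entries. Let $f$ be the head of one of them. The entries with head $f$ have distinct values of $t$, so by Vandermonde's determinant $\mu_k^{f,j}(x)\ne\mu_k^{f,j}(y)$ for some $j<s$. ∎

### 4.3. Finitely many parameters suffice

The next lemma is a dimension count of the kind used for generic embeddings by Sauer, Yorke and Casdagli [23]. It needs no uniform bound on orders of vanishing.

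**Lemma 4.4.** *Let $|M|$ be the number of sectors, and choose $N$ with $|M|^2\theta^N<1$. For almost every $(z_1,\dots,z_N)\in[0,\theta/2]^N$, no nonzero series $G_{x,y}^{f,j}$ vanishes at all of $z_1,\dots,z_N$.*

*Proof.* Fix $a$, $f$ and $j$, and drop them from the notation. By Lemma 4.1(2), for each $i$ there is a constant $C_i$ with
$$|G_{x,y}^{(i)}(z)|\le C_i\theta^K\qquad(0\le z\le\theta/2) \tag{4.2}$$
whenever $x$ and $y$ lie in one tile of level $K$. With $K=0$, this applies to all $x$ and $y$.

A zero of a nonzero power series has finite order. So the exceptional tuples are covered by countably many sets of the following kind. Fix integers $i_1,\dots,i_N\ge0$ and a rational $\eta>0$. Let $Z$ be the set of tuples for which there are $x,y$ with
$$G_{x,y}^{(i_\nu)}(z_\nu)=0,\qquad|G_{x,y}^{(i_\nu+1)}(z_\nu)|\ge3\eta\qquad(1\le\nu\le N).$$
We show that $Z$ is null. Below, $C$ and $C'$ do not depend on $K$.

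Mark one point in each tile of level $K$. There are at most $|M|^K$ marked points. Given a tuple in $Z$ with witnesses $x,y$, choose marked points $x',y'$ in tiles containing them. Since $G_{x',y'}=G_{x,y}+G_{x',x}+G_{y,y'}$, estimate (4.2) shows that for large $K$ the function $g_\nu=G_{x',y'}^{(i_\nu)}$ satisfies
$$|g_\nu(z_\nu)|\le C\theta^K,\qquad|g_\nu'(z_\nu)|\ge2\eta. \tag{4.3}$$

The derivatives $g_\nu''$ are bounded independently of $x'$ and $y'$. So we can cut $[0,\theta/2]$ into a fixed number of intervals on which $g_\nu'$ varies by at most $\eta$. On an interval containing a solution of (4.3), the function $g_\nu$ is monotone and $|g_\nu'|\ge\eta$. Hence, for given $x'$ and $y'$, the solutions $z_\nu$ of (4.3) have measure at most $C'\theta^K$. The outer measure of $Z$ is therefore at most $|M|^{2K}(C'\theta^K)^N$, which tends to $0$. ∎

**Theorem 4.5.** *Let $I$ be the final coalgebra of a finite equational system $(\mathbb A,M)$, with empty components omitted. There are finite-dimensional normed spaces $E(a)$ and topological embeddings $I(a)\to E(a)$ such that every arrow extends to an affine map and every sector extends to an affine contraction. These extensions make $E$ a functor and an algebra for $M\otimes-$. The family $(I(a))$ is the attractor of the contractions.*

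*Proof.* Choose $z_1,\dots,z_N$ as in Lemma 4.4, and let $\mathcal F_a=\sum_\nu\mathcal F_a(z_\nu)$. These spaces separate points by Lemma 4.3, and they are stable by Lemma 4.2. Apply Lemma 2.1, choosing an origin in each affine space. Arrows and sectors both act by the dual of composition, so the extensions satisfy all equations that hold in $(\mathbb A,M)$. Finally, restrict to the objects that were present before we split idempotents. ∎

Leinster's Crude Recognition Theorem says that a fixed point of $M\otimes-$ is final if it consists of nonempty compact metric spaces on which the sectors act as contractions. Theorem 4.5 gives the converse, with affine contractions.

## 5. Codings of finite type

For the metric theorem we use a setting that also includes the automata of [3].

A *coding* of a compact metrizable space $X$ is a continuous surjection $\pi\colon\Sigma\to X$, where $S$ is a finite alphabet and $\Sigma\subseteq S^\omega$ is nonempty and closed. A word $u$ of length $k$ that begins some element of $\Sigma$ gives a map
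$$s\mapsto\pi(us),\qquad\text{defined on }\Sigma_u=\{s:us\in\Sigma\}.$$
We call this map a *cell of level $k$*, and denote it by $u$ as well. Words of the same length that give the same map are the same cell. The image of a cell is its *tile*, and we say that a cell *contains* the points of its tile. Tiles shrink uniformly, because $\pi$ is uniformly continuous.

If $v=ua$ for a word $a$ of length $n$, then $u$ is an *$n$-parent* of $v$. A cell may have several $n$-parents. Two cells of the same level *touch* if their tiles meet. In that case all their $n$-parents touch too. A *chain of $t$ steps* is a list $u_0,\dots,u_t$ in which consecutive cells touch. For cells of the same level, put
$$R(u,v)=\{(s,t)\in\Sigma_u\times\Sigma_v:u(s)=v(t)\}.$$

**Definition 5.1.** A coding has *finite type* if there are only finitely many distinct relations $R(u,v)$. It has *bounded valence* if there is a uniform bound on the number of cells of one level that contain one point.

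The relations among a collection of cells determine the relations among their descendants. They also determine which descendants exist, which touch, and which are equal. Indeed, $R(u,u)$ determines $\Sigma_u$, and $u=v$ exactly when $R(u,v)$ contains the diagonals of $\Sigma_u$ and $\Sigma_v$.

For example, code a $q$-automatic set by the base $q$ expansions of its points. A nonempty relation is determined by two sets $Y_{i,z}$ and $Y_{i,z'}$ and the difference $z-z'\in\{-1,0,1\}^N$. So this coding has finite type, and its valence is at most $2^N$.

**Proposition 5.2.** *Let $I$ be the final coalgebra of a finite equational system. Code $I(a)$ by composable sequences $m_1m_2\cdots$ of sectors, sending each sequence to the common point of its tiles. This coding has finite type.*

*Proof.* Let $u$ and $v$ be words of $k$ sectors. It is enough to show that there are finitely many possibilities for $\{(x,y):ux=vy\}$. For this purpose we may split idempotents. By Lemma 3.1, as set-valued functors,
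$$I\cong\sum_z\mathbb A(c_z,-),\qquad\text{and so}\qquad I\cong M^{\otimes k}\otimes I\cong\sum_zM^{\otimes k}(c_z,-),$$
where $z\in I(c_z)$ runs over the generators. Hence $ux=vy$ implies that $x=gz$ and $y=hz$ for one generator $z$, and that $ug=vh$ in $M^{\otimes k}$. The relation then contains all of $\{(gz',hz'):z'\in I(c_z)\}$. So it is a union of sets of this form, and there are finitely many pairs $(g,h)$. ∎

### 5.1. The gluing metrics

For $x\ne y$, let $\ell(x,y)$ be the largest level at which $x$ and $y$ lie in touching cells. Put $\ell(x,x)=\infty$.

For $0<r<1$, let $d_r(x,y)$ be the infimum of $\sum_ir^{k_i}$ over all finite sequences of successively intersecting tiles that lead from $x$ to $y$, where $k_i$ is the level of the $i$th tile. This is Kameyama's pseudometric [14], and it is built in the same way as the quotient metrics of [20]. It is the largest pseudometric in which all tiles of level $k$ have diameter at most $r^k$.

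We have $d_r\le2r^\ell$, so $d_r$ is continuous. If it separates points, then it induces the topology of $X$. Its maximality also gives, for any metric $d$,
$$d\asymp r^\ell\quad\Longrightarrow\quad d\asymp d_r. \tag{5.1}$$
The pseudometric $d_r$ increases with $r$. The *critical ratio* is
$$r_c=\inf\{r\in(0,1):d_r\text{ is a metric}\},$$
with $r_c=1$ if the set is empty. Compare the visual metrics and the combinatorial expansion factor of Bonk and Meyer [7].

### 5.2. Chains between disjoint tiles

**Lemma 5.3.** *In a coding of finite type and bounded valence, each cell touches a bounded number of cells.*

*Proof.* Choose a pair $(s_R,t_R)$ in each nonempty relation $R$. Every cell $v$ with $R(u,v)=R$ contains the point $u(s_R)$. ∎

**Lemma 5.4.** *Take a coding of finite type and a metric inducing the topology of $X$. Let $\delta_n$ be the largest diameter of a tile of level $n$. Consider chains $u_0,\dots,u_t$, with chosen $n$-parents $p_0,\dots,p_t$, such that $p_0$ and $p_t$ do not touch.*

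1. *For each $b$ there is $\eta_b>0$ such that $(t+1)\delta_n\ge\eta_b$ whenever at most $b$ of the $p_i$ are distinct.*
2. *If the valence is bounded, there is $\eta>0$ such that $(t+1)\delta_n\ge\eta$ for all such chains.*

*Proof.* (1) Consider lists of at most $b$ cells of a common level. Call two lists alike if corresponding pairs of cells have the same relation $R$. There are finitely many classes, and we choose a list from each. Let $\eta_b$ be the least distance between two disjoint tiles that occur in one chosen list, or $1$ if there are none.

Write $u_i=p_ia_i$, and replace the $p_i$ by their counterparts $p_i^*$ in a chosen list. The cells $p_i^*a_i$ form a chain of level at least $n$. This chain joins the disjoint tiles of $p_0^*$ and $p_t^*$, which gives the inequality.

(2) Stop the chain at the first $p_i$ that does not touch $p_0$. All the remaining parents are within two steps of $p_0$. Their number is bounded by Lemma 5.3, so (1) applies. ∎

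## 6. Embedding in a grid

Throughout this section the coding has finite type and bounded valence.

Call a pair of integers $n\ge2$, $q\ge5$ *admissible* if the following holds: whenever two cells are joined by a chain of at most $20q+3$ steps, all their $(n-1)$-parents touch. By Lemma 5.4(2), a sufficient condition is
$$(20q+4)\,\delta_{n-1}<\eta. \tag{6.1}$$
In particular, for each $q\ge5$ all large $n$ will do. Fix an admissible pair.

Two cells of the same positive level are *near* if they have $1$-parents that touch. Touching cells are near. Nearness makes each positive level into a graph, and these graphs have uniformly bounded degree by Lemma 5.3. Write $\operatorname{dist}$ for the path distance in this graph. It may be infinite.

**Lemma 6.1.** *Let $p$ and $p'$ be $n$-parents of $u$ and $u'$, and let $t=\operatorname{dist}(u,u')<\infty$. If $t\le10q+1$, then $p$ touches $p'$. In general, $p$ and $p'$ are joined by a chain of at most $1+t/(10q)$ steps.*

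*Proof.* Any two $1$-parents of one cell touch. So a path of length $t$ gives a chain of at most $2t+1$ steps from any $1$-parent of $u$ to any $1$-parent of $u'$. Admissibility now gives the first assertion. For the second, cut the path into pieces of length at most $10q$. ∎

### 6.1. Colours and heights

Fix $j\in\{1,\dots,n\}$, and let $W_i$ be the set of cells of level $j+in$. Let $H$ bound the number of cells in a ball of radius $2$, at every level.

We colour each $W_i$ by a map $\chi\colon W_i\to\{1,\dots,H\}$, so that distinct cells at distance at most $2$ have different colours. On $W_0$, take any such colouring. To pass from $W_i$ to $W_{i+1}$, we use the usual greedy reduction of colours.

Order the set $\{1,\dots,H\}\times S^n$. Label $v\in W_{i+1}$ by the least pair $(\chi(p),a)$ with $v=pa$. Two cells at distance at most $2$ with the same label are equal: their parents touch by Lemma 6.1 and have the same colour, so these parents coincide. Now go through the labels in order. At each label, give every cell with that label the least colour not yet used within distance $2$ of it. The colour of $v$ depends only on the labelled ball of radius $2H|S|^n$ about $v$.

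Next fix a colour $c$. We define integer functions $\widetilde P$ and $P$ on each $W_i$. Put $\widetilde P=0$ on $W_0$, and
$$P(v)=\begin{cases}\widetilde P(v)&\text{if }\chi(v)=c,\\ \widetilde P(v)+4&\text{otherwise.}\end{cases}$$
For $v\in W_{i+1}$, use McShane's extension formula:
$$\widetilde P(v)=\min\{\,qP(p)+\operatorname{dist}(pa,v)\ :\ p\in W_i,\ pa\in W_{i+1}\,\}. \tag{6.2}$$
On near cells, the values of $\widetilde P$ differ by at most $1$, and the values of $P$ by at most $5$.

**Lemma 6.2.** *Any term attaining the minimum in (6.2) has $\operatorname{dist}(pa,v)\le10q$.*

*Proof.* An $n$-parent $p_0$ of $v$ contributes the term $qP(p_0)$. By Lemma 6.1, a term at finite distance $t$ is at least
$$qP(p_0)-5q\Big(1+\frac t{10q}\Big)+t=qP(p_0)-5q+\frac t2 .$$
This exceeds $qP(p_0)$ when $t>10q$. ∎

### 6.2. The coordinate functions

For $u\in W_i$, let $P^-(u)$ be the least value of $P$ on the cells touching $u$. Put
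$$J(u)=q^{-i}\,[P^-(u),\,P(u)+1].$$
This interval has length at most $6q^{-i}$. For $i=0$ it lies in $[0,5]$.

**Lemma 6.3.** *If $u$ and $v$ touch, then $J(u)$ meets $J(v)$. If $p$ is an $n$-parent of $v\in W_{i+1}$, then $J(v)\subseteq J(p)$.*

*Proof.* For touching $u,v\in W_i$, both intervals contain $q^{-i}\min(P(u),P(v))$.

For the second assertion, first note that $P(v)+1\le qP(p)+5\le q(P(p)+1)$. Next let $v'$ touch $v$. By Lemma 6.2, $P(v')\ge qP(p')$ for an $n$-parent $p'$ of some cell within distance $10q+1$ of $v$. By Lemma 6.1, $p'$ touches $p$. Hence $P^-(v)\ge qP^-(p)$. ∎

Along a sequence $s\in\Sigma$, the intervals $J$ shrink to a point. By the first part of the lemma, this point depends only on $\pi(s)$. We obtain a function $\varphi=\varphi_{j,c}\colon X\to[0,5]$ which maps the tile of $u$ into $J(u)$. It satisfies
$$|\varphi_{j,c}(x)-\varphi_{j,c}(y)|\le12q^{-i}\qquad\text{if }\ell(x,y)\ge j+in. \tag{6.3}$$

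**Lemma 6.4.** *If $\ell(x,y)+1=j+in$, then $\varphi_{j,c}(y)-\varphi_{j,c}(x)\ge q^{-i}$ for some colour $c$.*

*Proof.* The points lie in touching cells of level $\ell(x,y)$. So there are near cells $u,v\in W_i$ containing $x$ and $y$ respectively. These do not touch, by the definition of $\ell$. Take $c=\chi(u)$. Then $q^i\varphi(x)\le\widetilde P(u)+1$.

A cell $v'$ touching $v$ is distinct from $u$ and within distance $2$ of it, so $\chi(v')\ne c$. Hence $P(v')=\widetilde P(v')+4\ge\widetilde P(u)+2$. It follows that $q^i\varphi(y)\ge P^-(v)\ge\widetilde P(u)+2$. ∎

### 6.3. Finitely many shapes

**Lemma 6.5.** *There are only finitely many distinct functions*
$$s\mapsto q^i\varphi(u(s))-P(u)\qquad(i\ge0,\ u\in W_i).$$

*Proof.* Let $L=\max(10q,\,2H|S|^n)$. Let $\mathcal N(u)$ be the set of cells joined to $u$ by a chain of at most $L+2$ steps. The *pattern* of $u$ is the isomorphism class of the following structure: the set $\mathcal N(u)$ with base point $u$, the relations $R$ between its members, their colours, and their values of $P-P(u)$. The size of $\mathcal N(u)$ is bounded, and $P-P(u)$ takes integer values of absolute value at most $5(L+2)$ on it. So there are finitely many patterns.

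We claim that the pattern of $u$ and a word $a\in S^n$ determine whether $ua$ exists, the pattern of $ua$, and the integer $P(ua)-qP(u)$.

The first is determined by $R(u,u)$. Let $\mathcal B$ be the ball of radius $2L+2$ about $ua$, for $\operatorname{dist}$. By Lemma 6.1, every $n$-parent of a cell of $\mathcal B$ is within $1+(2L+2)/(10q)\le L+2$ steps of $u$, and so lies in $\mathcal N(u)$. In particular, all cells of $\mathcal B$ and all their $1$-parents descend from $\mathcal N(u)$. The relations on $\mathcal N(u)$ therefore determine the graph $\mathcal B$, the relations between its cells, and all ways of writing its cells as $pa'$ with $|a'|=n$. Together with the colours on $\mathcal N(u)$, they determine the labels on $\mathcal B$.

If $v\in\mathcal N(ua)$, then the ball of radius $L$ about $v$ lies in $\mathcal B$. So the colouring rule determines $\chi(v)$, and Lemma 6.2 then determines $P(v)-qP(u)$. This proves the claim.

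Now let $s\in\Sigma_u$, and let $u_h$ be $u$ followed by the first $hn$ letters of $s$. Then
$$q^i\varphi(u(s))-P(u)=\sum_{h\ge1}q^{-h}\big(P(u_h)-qP(u_{h-1})\big).$$
By the claim, the right side depends only on $s$ and the pattern of $u$. ∎

**Proposition 6.6.** *For every admissible pair $(n,q)$ there is an embedding $\Phi\colon X\to[0,1]^N$ with the following properties.*

1. *$|\Phi(x)-\Phi(y)|\asymp q^{-\ell(x,y)/n}$.*
2. *Up to adding vectors in $\mathbb Z^N$, there are finitely many maps $q^i\,\Phi\circ w$, where $i\ge0$ and $w$ is a cell of level $in$.*
3. *$\Phi(X)$ is $q$-automatic.*

*Proof.* Let $\Phi$ have the $N=nH$ coordinates $\varphi_{j,c}/q$. The upper bound in (1) follows from (6.3). The lower bound follows from Lemma 6.4, since every positive integer has the form $j+in$. So $\Phi$ is continuous and injective.

For (2), let $i\ge1$. For each $j$, write $w=pa$, where $p$ has level $j+(i-1)n$ and $|a|=n-j$. The $(j,c)$ coordinate of $q^i\Phi(w(s))$ is $q^{i-1}\varphi_{j,c}(p(as))$. Now apply Lemma 6.5.

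By (2), every $q^i\Phi(X)$ is a union of integer translates of compact sets from one finite list. Such translates have only finitely many intersections with $[0,1]^N$. This gives (3). ∎

**Corollary 6.7.** *Fix $q\ge2$. A compact metrizable space has a coding of finite type and bounded valence if and only if it is homeomorphic to a $q$-automatic set.*

*Proof.* Apply Proposition 6.6 with base $q^3$. A $q^3$-automatic set is $q$-automatic, since each $Y_{i+1,z}$ is a rescaled piece of some $Y_{i,z'}$. The converse was noted after Definition 5.1. ∎

## 7. Bilipschitz equivalence

**Theorem 7.1.** *Let $X$ have a coding of finite type.*

1. *Suppose that the valence is bounded. Then $r_c<1$. For every $r\in(r_c,1)$ there is an embedding $\Psi$ of $X$ in a Euclidean space with*
$$|\Psi(x)-\Psi(y)|\asymp d_r(x,y)\asymp r^{\ell(x,y)} .$$
*Its image is a graph-directed self-similar set with the open set condition, all of whose similarities have ratio $r^n$ for one integer $n$. The images of the tiles fall into finitely many similarity classes.*
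2. *Conversely, suppose that some map $\Psi$ into a Euclidean space satisfies $|\Psi(x)-\Psi(y)|\asymp r^{\ell(x,y)}$, where $0<r<1$. Then the valence is bounded and $r\ge r_c$.*

*Proof.* (1) Admissible pairs exist, so Proposition 6.6 and (5.1) give $r_c<1$.

Let $r_c<r_0<r<1$. Apply Lemma 5.4 with the metric $d_{r_0}$, for which $\delta_n\le r_0^n$. Put $q=\lceil r^{-n}\rceil$. For large $n$ we have $q\ge100$, and (6.1) holds because $r_0<r$. Let $\Phi$ be given by Proposition 6.6.

The number $\rho=r^n$ lies in $[1/q,1/(q-1))$. Take $\kappa$ and $\beta$ from Lemma 2.2, and let $\Psi\colon X\to\mathbb C^N$ be $\Phi$ followed by $\kappa$ in each coordinate. Then
$$|\Psi(x)-\Psi(y)|\asymp q^{-\beta\ell(x,y)/n}=r^{\ell(x,y)},$$
and (5.1) gives the comparison with $d_r$.

Apply $\kappa$ in each coordinate to the equations (2.2) for $\Phi(X)$. The map $y\mapsto(y+\delta)/q$ becomes $T_{\delta_1}\times\dots\times T_{\delta_N}$, which is a similarity of ratio $\rho$. The product of the open rhombi witnesses the open set condition.

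By Proposition 6.6(2), each coordinate of $\Phi$ maps a tile of level $in$ into a bounded number of consecutive grid intervals of length $q^{-i}$. By the last assertion of Lemma 2.2, $\kappa$ has finitely many forms on such a union, up to similarity. Combining this with Proposition 6.6(2), there are finitely many maps $\Psi\circ w$ up to similarity, for $w$ of level divisible by $n$. Every other cell is $wa$ for such a $w$ and some $|a|<n$. This proves the assertion about tiles.

(2) By (5.1), $d_r$ is a metric, so $r\ge r_c$.

Choose $n$ with $4\delta_n<\eta_4$, as in Lemma 5.4(1). If $x$ and $y$ lie in cells of level $k$ that do not touch, then
$$\ell(x,y)<k+n. \tag{7.1}$$
Otherwise a chain of three steps at level $k+n$ would join descendants of those two cells.

Let $u\ne v$ be cells with the same level and the same domain. The closed relation $R(u,v)$ misses some pair $(s,s)$, so $ua$ and $va$ do not touch when $a$ is a long enough prefix of $s$. By finite type, one length $|a|=m$ works for all such $u$ and $v$.

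Fix one of the finitely many domains. For each word $a$ of length $m$ that begins an element of it, choose such an element $s_a$. To a cell $u$ of level $k$ with this domain, containing a given point $x$, assign the vector
$$r^{-k}\big(\Psi(u(s_a))-\Psi(x)\big)_a .$$
These vectors lie in a fixed bounded subset of a finite-dimensional space. By (7.1), the vectors of distinct cells are separated by a fixed positive distance. So their number is bounded independently of $k$ and $x$. ∎

By Proposition 5.2, the theorem applies to the final coalgebras of finite equational systems. When the valence is bounded and $r>r_c$, every bilipschitz invariant conclusion of the Mauldin–Williams theory [18] therefore holds for $(I(a),d_r)$. An example is the formula for Hausdorff dimension in terms of the spectral radius of a finite matrix.

### 7.1. Hyperbolic groups and Julia sets

We use standard facts about hyperbolic groups [5]. Write $(x|y)$ for the Gromov product based at the identity. A metric $d$ on the boundary is *visual* if $d(x,y)\asymp e^{-\varepsilon(x|y)}$ for some $\varepsilon>0$.

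**Corollary 7.2.** *Let $G$ be an infinite hyperbolic group with a word metric, let $d$ be a visual metric on $\partial G$, and let $0<\alpha<1$. Then $(\partial G,d^\alpha)$ is bilipschitz equivalent to a graph-directed self-similar set with the open set condition.*

*Proof.* Let $\Sigma$ consist of the infinite words all of whose prefixes are shortlex least representatives of their group elements. Let $\pi$ send a word to the endpoint of its geodesic ray. This map is continuous, and it is onto by compactness. The shortlex language is regular and closed under taking subwords [10]. So there are finitely many sets $\Sigma_u$, and all lie in $\Sigma$. If $\bar u$ is the group element spelled by $u$, then $\pi(us)=\bar u\,\pi(s)$.

By thinness of triangles, there is $C$ such that $|\bar u^{-1}\bar v|\le C$ whenever $|u|=|v|=k$ and $(\pi(us)|\pi(vt))\ge k$. This applies in particular to touching cells, so the valence is bounded. The relation $R(u,v)$ is determined by $\Sigma_u$, $\Sigma_v$ and $\bar u^{-1}\bar v$, so the coding has finite type.

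We check that $\ell(x,y)-(x|y)$ is bounded. Two points of a tile of level $k$ have Gromov product at least $k-O(1)$. Hyperbolicity then gives $(x|y)\ge\ell(x,y)-O(1)$.

Conversely, let $k=\ell(x,y)+1$, and write $x=\pi(us)$ and $y=\pi(vt)$ with $|u|=|v|=k$. We may assume that $(x|y)\ge k$. Then $\pi(\Sigma_u)$ and $\bar u^{-1}\bar v\,\pi(\Sigma_v)$ are disjoint compact sets, and they come from a finite list of pairs. So $(\bar u^{-1}x|\bar u^{-1}y)$ is bounded. Moving the base point a distance $k$ gives $(x|y)\le k+O(1)$.

Thus $d\asymp r_0^{\ell}$ with $r_0=e^{-\varepsilon}$, and $r_0\ge r_c$ by (5.1). Apply Theorem 7.1 with $r=r_0^\alpha$. ∎

**Corollary 7.3.** *For every $q\ge2$, the limit space of a contracting self-similar group is homeomorphic to a $q$-automatic set. So is the Julia set of a post-critically finite rational map of degree at least two.*

*Proof.* We use the following results of Nekrashevych [19, Chapters 3 and 6]. The limit space is a compact metrizable quotient of a full shift. Two sequences are identified exactly when they label an infinite path in a certain finite graph, the nucleus. The classes have uniformly bounded size. Each Julia set in the statement is homeomorphic to such a limit space.

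The relation $R(u,v)$ is determined by the set of states of the nucleus at which a path labelled $(u,v)$ can be continued. So the coding has finite type. Its valence is at most the largest size of a class. Apply Corollary 6.7. ∎

### 7.2. Automata, and the limits of the theorems

The automata in [3] give codings of finite type with $\Sigma=S^\omega$ and with classes of bounded size, together with injective maps $f_a\colon X\to X$ satisfying $f_a(\pi(s))=\pi(as)$.

**Corollary 7.4.** *Every such system $(X,(f_a)_{a\in S})$ is topologically conjugate to the attractor of $|S|$ affine contractions of a finite-dimensional normed space.*

*Proof.* By Proposition 6.6(2), the constants and the coordinates of all the maps $\Phi\circ f_w$ span a finite-dimensional space. Apply Lemma 2.1. ∎

**Example 7.5 (The critical ratio).** On the Sierpinski carpet, the Euclidean metric is comparable to $3^{-\ell}$. Two adjacent corners are joined by $3^k$ tiles of level $k$, so $d_r$ collapses for $r<1/3$. Thus $r_c=1/3$, and the conclusion of Theorem 7.1(1) also holds at $r_c$. By the main theorem of [20], $d_{1/3}$ is bilipschitz equivalent to the metric of the final coalgebra constructed there.

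The Laakso space of [15, 16] is obtained by repeatedly replacing an edge with six edges of a quarter of its length. Its coding has finite type and valence $3$. The same reasoning shows that $r_c=1/4$, and that $d_{1/4}$ is comparable to the geodesic metric. This metric has no bilipschitz embedding in Hilbert space [16]. So Theorem 7.1(1) cannot be extended to $r=r_c$.

**Example 7.6 (Invertible maps do not suffice).** Let $S=\{0,1,a,b\}$, and let $\tau$ be addition of $1$ on the $2$-adic integers $\{0,1\}^\omega$. Form $X$ from $S^\omega$ by the identifications
$$w\,a\,s\ \sim\ w\,b\,\tau(s)\qquad(w\in S^*,\ s\in\{0,1\}^\omega).$$
This gives a closed equivalence relation whose classes have at most two elements. Each $R(u,v)$ is this equivalence relation, the empty relation, or the graph of $\tau$, $\tau^{-1}$ or the identity on $\{0,1\}^\omega$. So Corollary 7.4 applies.

Suppose that $X\subseteq\mathbb R^N$, and that for some word $w$ both $f_{wa}$ and $f_{wb}$ extend to invertible affine maps. Then the affine map $A=f_{wb}^{-1}f_{wa}$ acts as $\tau$ on the Cantor set $K=\pi(\{0,1\}^\omega)$. Restrict $A$ to the affine span of $K$. Every power of $\tau^{2^k}$ fixes the first $k$ digits. So the nontrivial groups generated by the maps $A^{2^k}$ lie in arbitrarily small neighbourhoods of the identity in the affine group. This is impossible, since a Lie group has no small subgroups.

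Hence neither this system nor any power of it can be realized by invertible affine maps. The singular maps in Corollary 7.4 and the larger graph in Theorem 7.1 are both unavoidable.

## 8. Conclusion

The correspondence that Noquez and Moss found for the carpet is an instance of a general one. Every final coalgebra of a finite equational system is an affine attractor. When the valence is bounded, its gluing metrics above the critical ratio are those of graph-directed self-similar sets, up to bilipschitz equivalence.

Three questions remain open here. The first is to characterize the systems that are Euclidean at the critical ratio, as the carpet is and the Laakso space is not. The second is to decide when a rule with a single tile, such as the gluings of squares in [20], has a power that is realized by similarities without enlarging the graph. The third is to find the least ambient dimension, which our constructions make no attempt to control.
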